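\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\kk}{\mathtt k}
\newcommand{\jj}{\mathtt j}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fK}{\mathfrak K}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The resonant NLS without T\"oplitz estimates]{Reducible quasi--periodic solutions of the resonant NLS without T\"oplitz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

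\begin{document}

\begin{abstract}
We give a short proof of the theorem of M.~and C.~Procesi on the existence, reducibility and linear stability of small quasi--periodic solutions of the cubic NLS on $\T^d$. The algebraic input is the same as theirs. The quasi--T\"oplitz calculus is replaced by a comparison of approximate eigenvectors, and the KAM algorithm runs in one Banach algebra of matrices.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study small quasi--periodic solutions of the completely resonant cubic NLS on the torus $\T^d$:
\begin{equation}\label{nls}
\ii u_t-\Delta u=\kk|u|^2u+G'(|u|^2)u .
\end{equation}
Here $u=u(t,\varphi)$, $\kk=\pm1$, and $G$ is real analytic with $G(a)=O(a^3)$. Our aim is a short proof of the main theorem of \cite{PP2}.

There are two obstacles. The first is \emph{resonance}. All solutions of the linear equation are periodic, so independent frequencies must be created by the nonlinearity. For $d=1$ one step of Birkhoff normal form is enough \cite{KP}. For $d>1$, Bourgain \cite{Bo} proposed to select the set $S$ of excited modes. By \cite{PP} and \cite{PP1}, for \emph{generic} $S$ the resonant interactions split into blocks of bounded size with distinct eigenvalues. Generic means, here as in \cite{PP2}, that $S$ avoids the zeros of the finitely many polynomials introduced in those two papers.

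The second obstacle is \emph{small divisors}. The Craig--Wayne--Bourgain method \cite{CW,Bo} only inverts the linearized operator. It gives existence, see \cite{W} and the recent \cite{YY}, but not reducibility. A KAM algorithm gives both, provided one bounds from below the differences of the eigenvalues. For $d>1$ each Fourier mode in time carries infinitely many of these \emph{second Melnikov conditions}. Eliasson and Kuksin \cite{EK} reduced them to finitely many by means of T\"oplitz--Lipschitz functions, and Procesi and Xu \cite{PX} by means of quasi--T\"oplitz functions. One must then show that the chosen class is stable under Poisson brackets, flows and homological equations, and, for \eqref{nls}, under four preliminary changes of variables. This takes up most of \cite{PP2}. The papers \cite{GXY} and \cite{PP3}, which treat $d=2$ and higher powers respectively, also carry a T\"oplitz property through the iteration.

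We shall see that no such property is needed. For $S=\{\jj_1,\dots,\jj_n\}\subset\Z^d$ and $\xi\in\R^n_+=(0,\infty)^n$ put
\[
|\xi|=\sum_i\xi_i,\qquad \omega_i(\xi)=|\jj_i|^2+\kk(\xi_i-2|\xi|),\qquad J\varphi=(\jj_i\cdot\varphi)_{i=1}^n ,
\]
and $\kappa=\max(1,|\jj_1|,\dots,|\jj_n|)$. For a function on $\T^n$ with Fourier coefficients $V(k)$ put $\|V\|_s=\sum_ke^{s|k|}|V(k)|$. Let $\ell^{a,p}$ be the $\ell^2$ space of Fourier coefficients on $\T^d$ with weight $e^{a|m|}(1+|m|)^p$.

\begin{theorem}\label{main}
Let $d,n\ge1$, let $S$ be generic, and fix $s_\infty\ge1$. There is a Cantor--like set $\mathcal C\subset\R^n_+$, a countable union of compact sets with density one in $\R^n_+$ at $\xi=0$, such that the following holds for $\xi\in\mathcal C$.

{\rm i)} The vector $\omega=\omega(\xi)$ is Diophantine, and \eqref{nls} has an analytic solution
\[
u(t,\varphi)=U(\omega t+J\varphi),\qquad
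\Big\|U-\sum_i\sqrt{\xi_i}\,e^{\ii\theta_i}\Big\|_{s_\infty}\le2|\xi|^{3/4}.
\]

{\rm ii)} The equation linearized at $u$, regarded as a system for $(v,\bar v)$, is transformed by a linear change of variables, analytic in $\theta=\omega t\in\T^n$, into
\begin{equation}\label{reduced}
\dot y=0,\qquad \dot x=\mathsf My,\qquad \dot z^\pm_m=\ii\Omega^\pm_mz^\pm_m\quad(m\in\Z^d\setminus S),
\end{equation}
with $x,y\in\mathbb C^n$ and constant $\mathsf M$, $\Omega^\pm_m$. The change of variables and its inverse are bounded on $\ell^{a,p}\times\ell^{a,p}$ for $0\le a\le s_\infty/(2\kappa)$ and $p\ge0$.

{\rm iii)} There is a non--empty open cone $\mathcal E\subset\R_+^n$ such that for $\xi\in\mathcal C\cap\mathcal E$ all the $\Omega_m^\pm$ are real. These solutions are therefore elliptic and linearly stable.
\end{theorem}

The variables $x,y$ are the linearized angles and actions of the torus. As in \cite{PP2}, diagonal form and linear stability refer to the normal variables $z$.

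The proof rests on two observations. First, the solution is a travelling wave, so the linearized operator splits into fibres $L^q$, $q\in\Z^d$, which \emph{differ only on the diagonal}. We correct the solution and diagonalize all the fibres at the same time, using neither Hamiltonian formalism nor action--angle variables. Second, the eigenvalues produced at each step are approximate eigenvalues of these explicit operators. To compare the eigenvalues of $L^q$ and $L^{q'}$ it is enough to pair a right eigenvector of one with a left eigenvector of the other (Proposition \ref{compare}). This needs only exponential decay off the diagonal, and it gives all that the measure estimate requires.

We quote one result, Theorem \ref{algebra}, on the finite matrices which appear at first order. It comes from \cite{PP,PP1} and is also the starting point of \cite{PP2}. We use no result of \cite{PP2}, \cite{EK} or \cite{PX}, but several ideas are borrowed. The gap argument in Lemma \ref{classes} is a stripped--down form of the \emph{cuts} of \cite{PX,PP2}. Testing one Melnikov condition for a whole class of momenta goes back to \cite{EK}. Quasimodes give directional asymptotics for time--independent Schr\"odinger operators in \cite{BLM}. Quasi--periodic travelling waves are used in \cite{BFM,HLMP}, and Newton's method is combined with reducibility in \cite{BBM,CMP}. We handle the parameters through shrinking complex neighbourhoods, as in \cite{Po}.

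\subsubsection*{The plan of the paper}
Part 1 introduces the fibres, recalls the algebraic theorem and solves the homological equations. Part 2 compares different fibres. Part 3 contains the KAM algorithm and the measure estimate. In Part 4 we return to the NLS and prove Theorem \ref{main}.

\part{The normal form}

\section{Travelling waves}

\subsection{The equation}
Let $e_i$ be the standard basis of $\Z^n$. We use the $\ell^1$ norm in $\Z^n$ and the Euclidean norm in $\Z^d$. Set
\[
\pi b=\sum_ib_i\jj_i,\qquad\eta(b)=\sum_ib_i,\qquad\mathtt v=(|\jj_i|^2)_{i=1}^n,\qquad\B=\{b\in\Z^n:\eta(b)=\pm1\}.
\]
We identify a function on $\T^n$ with its Fourier coefficients; $\|\cdot\|_s$ is an algebra norm. A \emph{vector} is a function $V$ with coefficients supported in $\B$. We write $V=V^++V^-$ according to the sign of $\eta$. We call $V$ \emph{even} or \emph{odd} if $V(-b)=\pm V(b)$, and \emph{real} if its coefficients are real.

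Rescale $\xi=\e\zeta$ and put $\omega=\omega(\e\zeta)$, $g(a)=\kk a+\e^{-1}G'(\e a)=\kk a+O(\e)$. For $q\in\Z^d$ and $b\in\B$ define
\begin{align*}
K^q(b)&=\eta(b)|q+\pi b|^2-\mathtt v\cdot b,\\
\Lambda^q(b)&=\e^{-1}\big(\eta(b)|q+\pi b|^2-\omega\cdot b\big)
=\e^{-1}K^q(b)+\kk\big(2\eta(\zeta)\eta(b)-\zeta\cdot b\big),
\end{align*}
and regard them as diagonal matrices. Set
\[
F(V)(b)=\Lambda^0(b)V(b)-\eta(b)\,\big(g(V^+V^-)V\big)(b).
\]
The map $F$ sends even vectors to odd ones. If $V$ is real and even then $V^-=\overline{V^+}$ on $\T^n$. In that case $F(V)=0$ says exactly that $u=\sqrt\e\,V^+|_{\theta=\omega t+J\varphi}$ solves \eqref{nls}.

\subsection{The fibres}
With $g,g'$ evaluated at $V^+V^-$, put
\begin{gather*}
W=g+g'\cdot\big(V^+V^-+(V^+)^2+(V^-)^2\big),\\
\cW(b,b')=\eta(b)W(b-b'),\qquad L^q(V)=\Lambda^q-\cW .
\end{gather*}
These are matrices indexed by $\B$. The differential of $F$ is $L^0(V)$, and \S\ref{linear} shows that the family $L=(L^q)$ is the linearized NLS. Applying $\partial_{\theta_i}$ to $F(V)$ gives
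\begin{equation}\label{kernel}
L^0(V)\,(b_iV)=b_iF(V),
\end{equation}
where $b_i$ denotes multiplication by the $i$th coordinate of $b$.

A \emph{site} is a pair $(q,b)\in\Z^d\times\B$, and the sites with a given $q$ form a \emph{fibre}. The symmetries of the problem are the \emph{translations} and the \emph{reflection}
\[
(q,b)\mapsto(q-\pi\ell,b+\ell)\quad(\ell\in\Z^n,\ \eta(\ell)=0),\qquad\qquad(q,b)\mapsto(-q,-b).
\]
A translation adds the constant $-\mathtt v\cdot\ell$ to $K$ and $-\e^{-1}\omega\cdot\ell$ to $L$. The reflection changes the sign of $K$ and, if $V$ is even, that of $L$.

\section{Summary of results from \cite{PP} and \cite{PP1}}

We look for $V$ close to $V_*=\sum_i\sqrt{\zeta_i}(e^{\ii\theta_i}+e^{-\ii\theta_i})$. At $V_*$ we have $W=\kk w+O(\e)$, where the non--zero coefficients of $w$ are
\[
w(0)=2\eta(\zeta),\qquad w(\pm2e_i)=\zeta_i,\qquad w(\pm e_i\pm e_j)=2\sqrt{\zeta_i\zeta_j}\quad(i\ne j).
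\]

\begin{definition}
Two sites $(q,b)$, $(q,b')$ are \emph{linked} if $|b-b'|=2$ and $K^q(b)=K^q(b')$. A \emph{block} $(q,A)$, $A\subset\B$, is a connected component for this relation. Its matrix $C_A$, indexed by $A$, is
\[
C_A(b,b)=\zeta\cdot b,\qquad C_A(b,b')=\eta(b)w(b-b')\quad(b\ne b').
\]
A block is \emph{special} if it contains a site with $\eta(b)(q+\pi b)\in S$, and \emph{regular} otherwise.
\end{definition}

\begin{theorem}[\cite{PP,PP1}]\label{algebra}
Let $S$ be generic.

{\rm i)} No three points of $S$ form a right angle.

{\rm ii)} A regular block has at most $d+1$ sites.

{\rm iii)} For a regular block, $\chi_A=\det(t-C_A)$ is an irreducible element of $\Z[\zeta,t]$. Regular blocks with different sets $A$ have different polynomials.

{\rm iv)} There is a non--empty open cone $\mathcal E\subset\R^n_+$ on which the matrices of all regular blocks have only real eigenvalues.
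\end{theorem}

Here is the dictionary with those papers. The map $(q,b)\mapsto\eta(b)(q+\pi b)$ sends the links of a regular block to the edges of the geometric graph $\Gamma_S$. Links with $\eta(b-b')=0$ give the black edges and the others give the red ones. The set $\B$ is the vertex set $G^1$ of the Cayley graph of \cite{PP1}: $b$ corresponds to $-b$ if $\eta(b)=1$, and to $b\tau$ otherwise. The transpose of $C_A$ is the corresponding block of their matrix $Q$, without its scalar part.

Item i) follows from the completeness and integrability of $S$ \cite[Proposition 1]{PP}. Item ii) is the affine independence of the components of $\Gamma_S$ \cite{PP1}, together with their identification with subgraphs of the Cayley graph \cite{PP}. Item iii) is the Separation and Irreducibility Theorem \cite[Theorem 1]{PP1}, and iv) is \cite[Proposition 1.13]{PP1}. These results concern the graphs realized anywhere in $\R^d\setminus S$, so they cover every $q$. A unified account of these graphs is given in \cite{Pr}.

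\subsection{The special blocks}
An element $b\in\B$ with $|b|=3$ has the form $\pm(e_i+e_j-e_l)$ with $l\ne i,j$. By i),
\begin{equation}\label{three}
K^0(b)=\pm2(\jj_i-\jj_l)\cdot(\jj_j-\jj_l)\ne0 .
\end{equation}
Hence $A_0=\{\pm e_1,\dots,\pm e_n\}$ is a block of the fibre $0$, and the special blocks are its translates. The matrix $C_{A_0}$ annihilates the odd vectors on $A_0$. It sends the even vector with values $x_i$ at $\pm e_i$ to the odd vector with values $4\sum_j\sqrt{\zeta_i\zeta_j}\,x_j-2\zeta_ix_i$ at $e_i$. This map from even to odd vectors is invertible, because the matrix $(2-\delta_{ij})$ is.

\subsection{Modes}
All blocks have diameter at most $2d$. So there are finitely many sets $A$ up to translation, and a translation adds the scalar $\zeta\cdot\ell$ to $C_A$. By iii), the eigenvalues of every regular block are simple outside one algebraic hypersurface $\mathfrak A$.

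Fix a closed ball $\fK\subset\R^n_+\setminus\mathfrak A$. On a small convex complex neighbourhood of $\fK$ these eigenvalues and their spectral projections are holomorphic. We let $\zeta$ vary in this neighbourhood.

\begin{definition}
A regular block carries one \emph{mode} $c$ for each eigenvalue $\vartheta_c(\zeta)$ of its matrix, and $\Pi_c$ is the associated rank one projection. The translate of $(0,A_0)$ by $\ell$ carries a single mode, with $\vartheta_c=\zeta\cdot\ell$ and $\Pi_c$ the coordinate projection on the block. The mode of $(0,A_0)$ is called $c_0$.
\end{definition}

We denote by $A_c$ the block of $c$, by $b_c$ its lexicographically first point, and by $K_c$ the value of $K$ on it. In each fibre $\sum_c\Pi_c=I$. The modes are permuted by the translations, by the reflection and, for real $\zeta$, by complex conjugation.

\begin{lemma}\label{distinct}
The functions $\vartheta_c-\zeta\cdot b_c$ form a finite list. If $c\ne c'$ are modes of the same fibre, then $\vartheta_c-\vartheta_{c'}$ vanishes only on a null subset of $\fK$.
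\end{lemma}
\begin{proof}
The first claim follows from the finiteness of the sets $A$ up to translation. Two modes of one block have different eigenvalues on $\fK$. Modes of different blocks of a fibre are roots of different irreducible monic polynomials, of the form $\chi_A$ or $t-\zeta\cdot\ell$ with $\eta(\ell)=0$. Indeed a $\chi_A$ of degree one equals $t-\zeta\cdot b$ with $\eta(b)\ne0$. The resultant of the two polynomials is therefore a non--zero polynomial in $\zeta$.
\end{proof}

\section{Functional setting}

From now on $s_\infty\le s\le s_\infty+1$. The constants $C$, and those implied by $O(\cdot)$, depend only on $d,S,G,\fK,s_\infty$, and $\e$ is small in terms of the same data.

Let $\cM_s$ be the Banach algebra of translation invariant families $M=(M^q)_{q\in\Z^d}$ of matrices indexed by $\B$, with norm
\[
\|M\|_s=\sum_{k\in\Z^n}e^{s|k|}\sup_{q,b}|M^q(b+k,b)| .
\]
This norm bounds the action of $M^q$ on vectors with the norm $\|\cdot\|_s$, and on $\ell^2(\B)$. We call $M$ \emph{even} or \emph{odd} if $M^{-q}(-b,-b')=\pm M^q(b,b')$. Since $\|\cW\|_s\le\|W\|_s$, for $V$ and $V+h$ within distance $1$ of $V_*$ we have $\|\cW\|_s\le C$ and
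\begin{equation}\label{taylor}
\begin{gathered}
\|L(V+h)-L(V)\|_s\le C\|h\|_s,\\
\|F(V+h)-F(V)-L^0(V)h\|_s\le C\|h\|_s^2 .
\end{gathered}
\end{equation}

{\bf Warning.} $L$ does not belong to $\cM_s$, and identities involving it are meant entry by entry. In a given fibre its diagonal grows polynomially in $b$, so all the products below converge absolutely.

\subsection{Normal forms}
For $R\in\cM_s$ put $\av R=\sum_c\Pi_cR\Pi_c$, so that $\|\av R\|_s\le C\|R\|_s$. Let
\[
D_*=\e^{-1}K-\kk\bigoplus_A C_A .
\]
It transforms under the symmetries as $L$ does.

\begin{definition}
A \emph{normal form} is a family $D=D_*+Z$, where $Z\in\cM_s$ is odd, $Z=\av Z$, and $Z^0$ annihilates the odd vectors on $A_0$.
\end{definition}

A normal form commutes with every $\Pi_c$. On $A_0$ it sends even vectors to odd ones and odd vectors to zero. Therefore
\begin{equation}\label{eigen}
D\Pi_c=\lambda_c\Pi_c+\cN_c,\qquad\lambda_c=\e^{-1}K_c-\kk\vartheta_c+\mu_c,\qquad\mu_c=\operatorname{tr}(Z\Pi_c).
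\end{equation}
Here $\cN_c=0$ for regular modes, while $\cN_c^2=0$ and $\mu_c=0$ for special ones. In particular $\lambda_{c_0}=0$. If $\|Z\|_s\le2\e^{1/4}$, then $\|\cN_c\|\le C$, and $\cN_{c_0}$ maps the even vectors on $A_0$ onto the odd ones with inverse bounded by $C$.

\begin{definition}\label{compatible}
Let $V$ be an even vector, $\Phi\in\cM_s$ even, and $D=D_*+Z$ a normal form. The triple $(V,\Phi,Z)$ is \emph{$(s,r)$--compatible} if
\begin{gather}
\|V-V_*\|_s,\ \|\Phi-I\|_s,\ \|Z\|_s\le2\e^{1/4},\label{near}\\
\|F(V)\|_s\le r,\qquad L(V)\Phi=\Phi(D+R)\quad\text{with}\quad\|R\|_s\le r.\label{error}
\end{gather}
\end{definition}

The remainder $R$ is then odd. To an error $0<r\le\e^{1/2}$ we always associate
\[
\delta=r^{1/20},\qquad N=|\log r|^3 .
\]
Any fixed power of $N$ is thus smaller than any fixed negative power of $r$.

\subsection{The homological equations}
An \emph{$N$--pair} is a pair of distinct modes of one fibre whose blocks are at distance at most $N$. The \emph{Melnikov condition} is
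\begin{equation}\label{melnikov}
|\lambda_c-\lambda_{c'}|\ge\delta\quad\text{for all $N$--pairs }(c,c').
\end{equation}
We write $E^\le$ for the restriction of a vector $E$ to $|b|\le N$, and $R^\le$ for the restriction of $R$ to $|b-b'|\le N$. We put $E^>=E-E^\le$ and $R^>=R-R^\le$.

\begin{lemma}\label{homological}
Let $D$ be a normal form with $\|Z\|_s\le2\e^{1/4}$ which satisfies \eqref{melnikov}. Given an odd vector $E$ and an odd $R\in\cM_s$, there are an even vector $h$ and an even $X\in\cM_s$ with
\begin{align*}
D^0h&=-E^\le,&\|h\|_s&\le C\delta^{-2}\|E\|_s,\\
DX-XD&=\av R-R^\le,&\|X\|_s&\le C\delta^{-3}\|R\|_s .
\end{align*}
They depend holomorphically on the data, and are real if $\zeta$ and the data are real.
\end{lemma}
\begin{proof}
Let $\Pi_{c_0}h$ be the even solution of $\cN_{c_0}\Pi_{c_0}h=-\Pi_{c_0}E^\le$. If $(c,c_0)$ is an $N$--pair then $|\lambda_c|\ge\delta$, and we put $\Pi_ch=-\lambda_c^{-1}(1-\lambda_c^{-1}\cN_c)\Pi_cE^\le$. For all other $c$ we have $\Pi_cE^\le=0$, and we put $\Pi_ch=0$.

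Since $N\ge2d$, we have $\av{R^\le}=\av R$. For an $N$--pair, $X_{cc'}=\Pi_cX\Pi_{c'}$ must solve
\[
(\lambda_c-\lambda_{c'})X_{cc'}+\cN_cX_{cc'}-X_{cc'}\cN_{c'}=-\Pi_cR^\le\Pi_{c'} .
\]
The operator $Y\mapsto\cN_cY-Y\cN_{c'}$ has cube zero, so the left side has an inverse of norm at most $C\delta^{-3}$. We set all other $X_{cc'}$ equal to zero.

The bounds follow because the blocks have bounded diameter and the $\Pi_c$ are uniformly bounded. With these normalizations $h$ and $X$ are unique. They therefore inherit the behaviour of the data under translations, reflection and complex conjugation.
\end{proof}

\part{Comparison of the fibres}

\section{Similar momenta}

\subsection{A decomposition of $\Z^d$}
Let $B_N=\{v\in\Z^d:|v|\le6\kappa N\}$.

\begin{definition}
Two points $q,q'\in\Z^d$ are \emph{$T$--similar} if there is a subspace $H\subset\R^d$ such that
\[
q-q'\perp H,\qquad|q\cdot v|>T\ \text{ and }\ |q'\cdot v|>T\quad\text{for all }v\in B_N\setminus H .
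\]
\end{definition}

\begin{lemma}\label{classes}
Let $1\le T_0\le\dots\le T_{d+1}$. Then $\Z^d$ is a union of classes, each with an index $i\in\{0,\dots,d\}$, such that there are at most $C(N^dT_i)^d$ classes of index $i$, and any two points of such a class are $T_{i+1}$--similar.
\end{lemma}
\begin{proof}
Let $H_i(q)$ be the span of the $v\in B_N$ with $|q\cdot v|\le T_i$. The $d+2$ spaces $H_i(q)$ increase with $i$, so $H_i(q)=H_{i+1}(q)$ for some $i\le d$. Choose a basis of $H_i(q)$ made of vectors $v\in B_N$ with $|q\cdot v|\le T_i$. Record $i$, this basis, and the integers $q\cdot v$. For each $i$ there are at most $C(N^dT_i)^d$ possible records. Two points with the same record are $T_{i+1}$--similar, with $H=H_i(q)$.
\end{proof}

\subsection{Comparison of the eigenvalues}
The next proposition replaces the quasi--T\"oplitz property. It holds for every compatible triple, however that triple was constructed.

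\begin{proposition}\label{compare}
Let $(V,\Phi,Z)$ be $(s,r)$--compatible with $0<r\le\e^{1/2}$. Let $q\ne q'$ be $T$--similar, with $N^3\le T\le r^{-1}$.

Then the blocks which meet $\{|b|\le2N\}$ are the same in the two fibres, and they are regular. So their modes correspond, $c\mapsto\tilde c$, with $\vartheta_{\tilde c}=\vartheta_c$ and $\Pi_{\tilde c}=\Pi_c$. If $c,c'$ are two such modes of the fibre $q$ and $|\lambda_c-\lambda_{c'}|<1$, then
\[
\big|(\lambda_c-\lambda_{c'})-(\lambda_{\tilde c}-\lambda_{\tilde c'})\big|\le C/T .
\]
\end{proposition}
\begin{proof}
Call $b,b'\in\B$ \emph{aligned} if $\eta(b)=\eta(b')$ and $\pi(b-b')\in H$. This is an equivalence relation. We claim that, for $|b|,|b'|\le3N$,
\begin{equation}\label{dichotomy}
\begin{aligned}
&K^q(b)-K^q(b')=K^{q'}(b)-K^{q'}(b')&&\text{if $b,b'$ are aligned},\\
&|K^q(b)-K^q(b')|,\ |K^{q'}(b)-K^{q'}(b')|\ge T&&\text{otherwise}.
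\end{aligned}
\end{equation}
If $\eta(b)=\eta(b')$, then $K^q(b)-K^q(b')$ equals $\pm2q\cdot\pi(b-b')$ plus a term $O(N^2)$ which does not depend on $q$. Since $\pi(b-b')\in B_N$, the claim follows in this case. Next, $q\ne q'$ implies that some coordinate vector lies outside $H$, so $|q|,|q'|>T$. Hence for $\eta(b)\ne\eta(b')$ the differences have modulus at least $2(T-3\kappa N)^2-CN\ge T$. This proves \eqref{dichotomy}.

It follows that in $\{|b|\le3N\}$ the two fibres have the same links, and that linked sites are aligned. So the blocks meeting $\{|b|\le2N\}$ agree. They are regular because $\eta$ is constant on each of them.

Fix one of their modes $c$ and write $\Pi=\Pi_c=\Pi_{\tilde c}$. Let $P$ be the coordinate projection on the sites with $|b|\le3N$ which are aligned with $A_c$. Put
\[
\psi=\Phi^q\,\Pi,\qquad\psi'=\Pi\,(\Phi^{q'})^{-1}.
\]
By \eqref{error}, in the operator norm of $\ell^2(\B)$,
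\begin{equation}\label{quasi}
(L^q-\lambda_c)\psi=O(r),\qquad\psi'(L^{q'}-\lambda_{\tilde c})=O(r).
\end{equation}
In particular $(\Lambda^q-\lambda_c)\psi=\cW\psi+O(r)=O(1)$. If $|b|\le3N$ and $b$ is not aligned with $A_c$, then \eqref{dichotomy} gives $|\Lambda^q(b)-\lambda_c|\ge\e^{-1}T-CN\ge T$. The rows of $\psi$ with $|b|>3N$ have total norm $O(e^{-N})$, by the decay of $\Phi$. Therefore $(1-P)\psi=O(1/T)$, and in the same way $\psi'(1-P)=O(1/T)$.

Now $P$ commutes with $\Lambda^q$ and $\Lambda^{q'}$, and $\cW$ is bounded. So \eqref{quasi} gives
\[
P(L^q-\lambda_c)P\,\psi=O(1/T),\qquad\psi'\,P(L^{q'}-\lambda_{\tilde c})P=O(1/T).
\]
By \eqref{eigen} and the first line of \eqref{dichotomy}, the two compressed operators differ by a scalar:
\[
P(L^q-\lambda_c)P-P(L^{q'}-\lambda_{\tilde c})P=(\mu_{\tilde c}-\mu_c)P .
\]
Multiply this identity by $\psi'$ on the left and by $\psi$ on the right. By \eqref{near} we have $\psi'P\psi=\Pi+O(\e^{1/4})$, which has norm at least $1/2$. We obtain $|\mu_{\tilde c}-\mu_c|\le C/T$.

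Finally, if $|\lambda_c-\lambda_{c'}|<1$ then $A_c$ and $A_{c'}$ are aligned, by the second line of \eqref{dichotomy}. Hence $K_c-K_{c'}=K_{\tilde c}-K_{\tilde c'}$, and the result follows from \eqref{eigen}.
\end{proof}

\part{The KAM algorithm}

\section{A KAM theorem}

\begin{theorem}\label{KAM}
For small $\e$ there is a compact set $\cO_\infty\subset\fK$, with $\operatorname{meas}(\fK\setminus\cO_\infty)\to0$ as $\e\to0$, such that for each $\zeta\in\cO_\infty$ there is a real $(s_\infty,0)$--compatible triple. Thus
\[
F(V)=0,\qquad L(V)\Phi=\Phi D .
\]
Moreover the numbers $\lambda_c$ belonging to any one fibre are distinct.
\end{theorem}

The proof occupies the rest of this section. Holomorphic dependence on $\zeta$ is meant entry by entry.

\subsection{The first approximation}

\begin{lemma}\label{start}
There is a triple $(V_0,\Phi_0,0)$, holomorphic near $\fK$ and real for real $\zeta$, which is $(s_\infty+1,C\e)$--compatible and satisfies $V_0-V_*=O(\e)$, $\Phi_0-I=O(\e)$.
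\end{lemma}
\begin{proof}
The coefficient of $V_*^+V_*^-V_*$ at $\pm e_i$ is $\sqrt{\zeta_i}(2\eta(\zeta)-\zeta_i)$. By the choice of $\omega$, it follows that $F(V_*)=E_*+O(\e)$, where $E_*$ is odd, independent of $\e$ and supported in $\{|b|=3\}$. By \eqref{three} we may put $V_0=V_*-\e E_*/K^0$, and then $F(V_0)=O(\e)$.

Next, $L(V_0)=D_*-Y+O(\e)$. Here $Y^q(b,b')=\kk\eta(b)w(b-b')$ if $|b-b'|=2$ and $K^q(b)\ne K^q(b')$, and the other entries of $Y$ vanish. On the support of $Y$ put
\[
X^q(b,b')=\frac{\e\,Y^q(b,b')}{K^q(b)-K^q(b')},
\]
and put $X=0$ elsewhere. The denominators are non--zero integers, so $X=O(\e)$; moreover $X$ is even. Since $X$ has finite range, $D_*X-XD_*=Y+O(\e)$. Hence $\Phi_0=I+X$ satisfies $L(V_0)\Phi_0=\Phi_0D_*+O(\e)$.
\end{proof}

\subsection{The KAM step}

\begin{proposition}\label{step}
Let $(V,\Phi,Z)$ be $(s,r)$--compatible, with $0<r\le\e^{1/2}$, and assume \eqref{melnikov}. Let $s_\infty\le s'<s$ satisfy $e^{-(s-s')N}\le r$.

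Then there are an even $V_+$, an even $\Phi_+$ and a normal form $D_*+Z_+$ which satisfy \eqref{error} with $(s',r^{3/2})$ in place of $(s,r)$, and
\[
\|V_+-V\|_{s'},\ \|\Phi_+-\Phi\|_{s'},\ \|Z_+-Z\|_{s'}\le r^{1/2}.
\]
The construction preserves holomorphy in $\zeta$, and reality for real $\zeta$.
\end{proposition}
\begin{proof}
\emph{The new solution.} Apply Lemma \ref{homological} to the odd vector $E=(\Phi^0)^{-1}F(V)$, and put $V_+=V+\Phi^0h$. Then $\|h\|_s\le C\delta^{-2}r$. By \eqref{taylor} and \eqref{error},
\[
F(V_+)=\Phi^0\big(E^>+R^0h\big)+O(\|h\|_s^2).
\]
Since $\|E^>\|_{s'}\le r\|E\|_s$, we get $\|F(V_+)\|_{s'}\le C\delta^{-4}r^2$.

\emph{The new conjugation.} By \eqref{taylor}, $L(V_+)\Phi=\Phi(D+R_1)$ with $R_1$ odd and $\|R_1\|_s\le C\delta^{-2}r$. Apply Lemma \ref{homological} to $R_1$, and put $\Phi_+=\Phi(I+X)$. Then $\|X\|_s\le C\delta^{-5}r$ and
\begin{gather*}
L(V_+)\Phi_+=\Phi_+\big(D+\av{R_1}+R_2\big),\\
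R_2=(I+X)^{-1}\big(R_1^>+R_1X-X\av{R_1}\big).
\end{gather*}
Hence $\|R_2\|_{s'}\le C\delta^{-7}r^2$.

\emph{The special blocks.} The family $D+\av{R_1}$ need not be a normal form, because $\av{R_1}$ may act on the odd vectors on $A_0$. We show that this action is quadratically small. The vectors $\phi_i=(\Phi_+^0)^{-1}(b_iV_+)$ are odd, and by \eqref{kernel}
\[
\big(D+\av{R_1}+R_2\big)^0\phi_i=(\Phi^0_+)^{-1}\big(b_iF(V_+)\big).
\]
Apply $\Pi_{c_0}$, which commutes with $D+\av{R_1}$, and recall that $D\Pi_{c_0}\phi_i=0$. Estimating in the norm $\|\cdot\|_0$, we find
\[
\av{R_1}\,\Pi_{c_0}\phi_i=O(\delta^{-7}r^2),\qquad i=1,\dots,n .
\]
Now $\Pi_{c_0}\phi_i=b_iV_*+O(\e^{1/4})$, and the $b_iV_*$ form a basis of the odd vectors on $A_0$. So $\av{R_1}$ has norm $O(\delta^{-7}r^2)$ on those vectors.

On the block $(0,A_0)$, let $Q$ equal $\av{R_1}$ on the odd vectors and zero on the even ones. Extend $Q$ by translation to all special blocks, and by zero to the regular ones. Then $Q$ is odd, $Q=\av Q$ and $\|Q\|_s\le C\delta^{-7}r^2$. With
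\[
Z_+=Z+\av{R_1}-Q,\qquad R_+=R_2+Q,
\]
the family $D_*+Z_+$ is a normal form and $L(V_+)\Phi_+=\Phi_+(D_*+Z_++R_+)$. The stated bounds hold because $\delta^{-7}r^2=r^{33/20}$ and $\delta^{-5}r=r^{3/4}$.
\end{proof}

\subsection{Iteration}
Set
\[
r_0=\e^{1/2},\qquad r_{\nu+1}=r_\nu^{3/2},\qquad s_\nu=s_\infty+2^{-\nu},\qquad\rho_\nu=r_\nu^{1/15},
\]
and let $\delta_\nu,N_\nu$ be associated with $r_\nu$. Then $\rho_{\nu+1}=\delta_\nu^2\le\rho_\nu/2$. Also $e^{-(s_\nu-s_{\nu+1})N_\nu}\le r_\nu$, because $|\log r_\nu|^2=(9/4)^\nu|\log r_0|^2\ge2^{\nu+1}$.

We construct compact sets $\fK=\cO_0\supset\cO_1\supset\cdots$ and $(s_\nu,r_\nu)$--compatible triples $(V_\nu,\Phi_\nu,Z_\nu)$. The $\nu$th triple will be holomorphic on the complex $\rho_\nu$--neighbourhood of $\cO_\nu$, and real for real $\zeta$. Distances between parameters are Euclidean. Lemma \ref{start} gives the case $\nu=0$. Suppose that the construction has reached step $\nu$, by means of Proposition \ref{step}, and write $\lambda_c^\nu,\mu_c^\nu$ for the numbers \eqref{eigen}.

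A holomorphic function bounded by $m$ on the $\rho$--neighbourhood of a set is $Cm/\rho$--Lipschitz on the $\rho/2$--neighbourhood. (Use Cauchy's estimate for points closer than $\rho/4$, and the bound $m$ otherwise.) For $j<\nu$, the increment $\mu^{j+1}_c-\mu^j_c$ is bounded by $Cr_j^{1/2}$ on the $\rho_{j+1}$--neighbourhood of $\cO_{j+1}$. Since $\mu_c^0=0$ and $\sum_jCr_j^{1/2}/\rho_{j+1}\le1$, each $\mu_c^\nu$ is $1$--Lipschitz on the $\rho_\nu/2$--neighbourhood of $\cO_\nu$. By Lemma \ref{distinct}, on that neighbourhood
\begin{equation}\label{lipschitz}
\lambda^\nu_c-\lambda^\nu_{c'}=\e^{-1}(K_c-K_{c'})-\kk\,\zeta\cdot(b_c-b_{c'})+\beta^\nu_{cc'}(\zeta),
\end{equation}
where $\beta^\nu_{cc'}$ has supremum and Lipschitz constant at most $C_0$. The constant $C_0$ does not depend on $\e,\nu,c,c'$. Define
\[
\cO_{\nu+1}=\{\zeta\in\cO_\nu:\ |\lambda_c^\nu-\lambda^\nu_{c'}|\ge2\delta_\nu\ \text{ for all $N_\nu$--pairs}\}.
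\]
For an $N_\nu$--pair, the function \eqref{lipschitz} varies by at most $CN_\nu\delta_\nu^2\le\delta_\nu$ over a distance $\rho_{\nu+1}$. So \eqref{melnikov} holds on the $\rho_{\nu+1}$--neighbourhood of $\cO_{\nu+1}$, and Proposition \ref{step} gives the next triple. That triple satisfies \eqref{near}, since $C\e+\sum_jr_j^{1/2}\le2\e^{1/4}$.

On $\cO_\infty=\bigcap_\nu\cO_\nu$ the triples converge in the norm $\|\cdot\|_{s_\infty}$, and the limit is real and $(s_\infty,0)$--compatible. Two distinct modes of a fibre form an $N_\nu$--pair for large $\nu$. Their limiting eigenvalues therefore differ by at least $2\delta_\nu-Cr_\nu^{1/2}>0$.

\subsection{Measure estimates}
Call a pair of distinct modes of one fibre \emph{far} if $|b_c-b_{c'}|\ge\sqrt n\,(C_0+1)$, and \emph{near} otherwise.

\smallskip
\emph{Near pairs.} Suppose that a near pair has $|\lambda_c^\nu-\lambda_{c'}^\nu|<2\delta_\nu$ at $\zeta\in\cO_\nu$. Then $K_c=K_{c'}$ by \eqref{lipschitz}, and so
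\[
|\vartheta_c-\vartheta_{c'}|\le2\delta_0+C\e^{1/4}\le3\e^{1/40}.
\]
By Lemma \ref{distinct} only finitely many functions $\vartheta_c-\vartheta_{c'}$ occur here, and each has a null zero set. So the parameters removed by near pairs, at all steps together, have measure tending to $0$ with $\e$.

\smallskip
\emph{Far pairs.} Fix $\nu$ and drop it from the notation. For a far pair and any $t>0$,
\begin{equation}\label{strip}
\operatorname{meas}\{\zeta\in\cO_\nu:|\lambda_c-\lambda_{c'}|<t\}\le Ct .
\end{equation}
Indeed, by \eqref{lipschitz}, two points of this set on a line parallel to $b_c-b_{c'}$ are at distance at most $2t$.

The difference $\lambda_c-\lambda_{c'}$ is translation invariant. So it is enough to consider $N$--pairs whose blocks both meet $\{|b|\le2N\}$. Each fibre has at most $CN^{2n}$ of them. Apply Lemma \ref{classes} with
\[
T_{i+1}=T_i^{d+1},\qquad T_{d+1}=\delta^{-1}.
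\]
Then $T_0$ is a fixed negative power of $r$, so $N^3\le T_i\le r^{-1}$ for all $i$.

Choose a point $q'$ in a class of index $i$. Suppose that at $\zeta$ one of our far pairs, in any fibre of this class, has $|\lambda_c-\lambda_{c'}|<2\delta$. By Proposition \ref{compare}, the corresponding far pair of the fibre $q'$ has
\[
|\lambda_{\tilde c}-\lambda_{\tilde c'}|<2\delta+C/T_{i+1}\le C'/T_{i+1}.
\]
By \eqref{strip}, the whole class removes a set of measure at most $CN^{2n}/T_{i+1}$. Summing over the classes, the far pairs remove at step $\nu$ a measure at most
\[
CN^{2n+d^2}\sum_{i=0}^d\frac{T_i^d}{T_{i+1}}\le\frac{CN^{2n+d^2}}{T_0}\le r_\nu^{\gamma},
\]
where $\gamma>0$ depends only on $d$. Since $\sum_\nu r_\nu^\gamma\to0$ as $\e\to0$, Theorem \ref{KAM} is proved.\qed

\part{The NLS}

\section{Solutions of the NLS}

Let $\zeta\in\cO_\infty$ and let $(V,\Phi,Z)$ be given by Theorem \ref{KAM}. Put $U=\sqrt\e\,V^+$. Then $u=U(\omega t+J\varphi)$ solves \eqref{nls}, and by \eqref{near}
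\begin{equation}\label{close}
\Big\|U-\sum_i\sqrt{\xi_i}\,e^{\ii\theta_i}\Big\|_{s_\infty}\le2\e^{3/4}.
\end{equation}

\subsection{The linearized equation}\label{linear}
In the unknowns $v^+=v$ and $v^-=\bar v$, treated as independent, the equation linearized at $u$ is
\[
\pm\ii v^\pm_t-\Delta v^\pm=\e\big((g+g'V^+V^-)v^\pm+g'(V^\pm)^2v^\mp\big),
\]
with coefficients evaluated at $\theta=\omega t+J\varphi$. Write $v^\sigma=\sum_mv(m,\sigma)e^{\ii m\cdot\varphi}$. The map $(q,b)\mapsto(q+\pi b,\eta(b))$ identifies the translation orbits of sites with $\Z^d\times\{\pm1\}$. Define the \emph{lift} of $v$ by
\[
\tilde v^q(b)=e^{-\ii b\cdot\omega t}\,v(q+\pi b,\eta(b)).
\]
Direct substitution turns the linearized equation into
\[
-\ii\,\partial_t\tilde v^q=\e L^q\tilde v^q\qquad(q\in\Z^d).
\]

By translation invariance, each $M\in\cM_{s_\infty}$ defines an operator
\[
(M(\theta)v)(q+\pi b,\eta(b))=\sum_{b'}M^q(b,b')\,e^{\ii(b-b')\cdot\theta}\,v(q+\pi b',\eta(b')),
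\]
and the lift of $M(\omega t)v$ is $M\tilde v$. The map $M\mapsto M(\theta)$ is multiplicative. The terms with $b-b'=k$ shift the frequency $m$ by at most $\kappa|k|$. Hence $M(\theta)$ is bounded on $\ell^{a,p}\times\ell^{a,p}$ for $a\le s_\infty/(2\kappa)$, and is analytic for $|\operatorname{Im}\theta|_\infty<s_\infty/4$. This applies to $\Phi$ and to $\Phi^{-1}$. The substitution $v=\Phi(\omega t)v_1$ gives
\[
-\ii\,\partial_t\tilde v_1=\e D\tilde v_1 .
\]

Consider the blocks whose first point is $\pm e_1$. Exactly one translate of each block is of this kind, and the special one is $(0,A_0)$. So the values of $\tilde v_1$ on these blocks are the Fourier coefficients of $v_1$, each taken once and multiplied by a factor $e^{-\ii b\cdot\omega t}$ with $|b|\le2d+1$. In these coordinates the equation has constant coefficients and splits according to the blocks.

On a regular block we pass to a basis of eigenvectors of $C_A$, labelled by the sites of the block. This involves finitely many matrices and mixes only frequencies at bounded distance, so it is bounded and invertible on each of our spaces. It gives the equations $\dot z=\ii\Omega z$ with $\Omega=\e\lambda_c$. On $A_0$, let $y$ be the even part and $x$ the odd part. Then $\dot y=0$ and $\dot x=\ii\e\cN_{c_0}y$. We have obtained \eqref{reduced}.

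\begin{remark}
The $\lambda_c$ of the fibre $0$ are distinct, so the kernel of $D^0$ consists of the odd vectors on $A_0$. By \eqref{kernel} their image under $\Phi^0$ is spanned by the $b_iV$. The directions $x$ are thus the tangent directions $\partial_{\theta_i}U$ of the torus.
\end{remark}

\subsection{Conclusion of the proof of Theorem \ref{main}}
First remove from $\cO_\infty$ the points where $|\omega\cdot k|<\e^2|k|^{-n}$ for some $k\in\Z^n\setminus\{0\}$. The map $\zeta\mapsto\omega$ is affine, and its linear part is $\e$ times a fixed invertible matrix. So this costs a measure $O(\e)$. Call the remaining compact set $\cO(\fK,\e)$.

Let $\Sigma=\{\zeta\in\R^n_+:1<\eta(\zeta)<2\}$. By Vitali's covering theorem, $\Sigma\setminus\mathfrak A$ is, up to a null set, a disjoint union of closed balls $\fK_1,\fK_2,\dots$. Let Theorem \ref{KAM} apply to $\fK_i$ for $\e\le\e_i$, and put
\[
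\mathcal C=\bigcup_{\e\in\{2^{-1},2^{-2},\dots\}}\ \bigcup_{i:\ \e\le\e_i}\e\,\cO(\fK_i,\e).
\]
For each $i$, $\operatorname{meas}\cO(\fK_i,\e)\to\operatorname{meas}\fK_i$ as $\e\to0$. Hence the relative measure of $\mathcal C$ in the dyadic shell $\e\Sigma$ tends to one, and $\mathcal C$ has density one at the origin. Since $\e<|\xi|$ on $\e\Sigma$, item i) follows from \eqref{close}. Item ii) was proved in \S\ref{linear}.

Let $\mathcal E$ be the cone of Theorem \ref{algebra}. The set $\mathcal C\cap\mathcal E$ is relatively open in $\mathcal C$ and has density one in $\mathcal E$ at the origin. At its points the eigenvalues $\vartheta_c$ of the regular blocks are real and simple, so the projections $\Pi_c$ are real. As $Z$ is real, \eqref{eigen} shows that every $\Omega=\e\lambda_c$ is real. Each $|z^\pm_m|$ is then constant along the linearized flow, which proves iii).\qed

\begin{remark}
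If some $\vartheta_c$ is not real on $\fK$, then for small $\e$ neither is $\lambda_c$, since $\mu_c=O(\e^{1/4})$. The conjugate mode has eigenvalue $\bar\lambda_c$, so the corresponding solutions are linearly unstable. These are the unstable families of \cite{PP2}.
\end{remark}

\end{document}
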